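\documentclass[11pt,letterpaper,reqno]{amsart}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\U{{\bf U}}
\def\Q{{\bf Q}}
\def\dist{{\rm dist}}
\def\hb{\vrule height0.18cm width0.14cm $\,$}
\numberwithin{equation}{section}

\title[Four closed geodesics on bumpy Finsler $3$-spheres]{Four closed geodesics on bumpy Finsler $3$-spheres with nonzero Morse indices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\it Duan and Qi proved that a bumpy Finsler metric on $S^3$ has at least four prime closed geodesics if none of its prime closed geodesics has Morse index zero. We derive this theorem directly from the Morse inequalities, Bott's formula and Dirichlet's approximation theorem. The proof needs neither the mean index identity nor any earlier multiplicity result.}
\end{abstract}

\maketitle

\section{Introduction and main result}

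Let $(M,F)$ be a compact Finsler manifold and $S^1=\R/\Z$. The iterates of a closed geodesic $c:S^1\to M$ are the curves $c^m(t)=c(mt)$, $m\ge1$, and $c$ is {\it prime} when it is not of the form $d^m$ with $m\ge2$. As in \cite{DuQ}, prime closed geodesics are counted up to translation of the parameter. We write $i(c)$ for the Morse index of $c$ and $P_c$ for its linearized Poincar\'e map. The metric is {\it bumpy} when $1$ is not an eigenvalue of $P_c$ for any closed geodesic $c$, prime or iterated.

Katok \cite{Kat} found bumpy Finsler metrics on $S^n$ with only $2[\frac{n+1}{2}]$ prime closed geodesics (cf. \cite{Zil}), and Anosov \cite{Ano} conjectured that no Finsler metric on $S^n$ has fewer. Bangert and Long \cite{BaL} settled the case $n=2$. For bumpy metrics, Duan and Long \cite{DuL1} and Rademacher \cite{Rad3} obtained two prime closed geodesics on every $S^n$, and Duan, Long and Wang \cite{DLW} obtained four on $S^3$ when all prime closed geodesics satisfy $i(c)\ge2$. Duan and Qi then weakened this condition to $i(c)\ge1$.

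\medskip

{\bf Theorem 1.1.} (Theorem 1.1 of \cite{DuQ}) {\it Let $F$ be a bumpy Finsler metric on $S^3$ all of whose prime closed geodesics have nonzero Morse index. Then $(S^3,F)$ carries at least four prime closed geodesics.}

\medskip

The proof in \cite{DuQ} starts from the theorem of \cite{DLW} and from the analysis in \cite{DuL2} of metrics with two prime closed geodesics. It excludes the remaining case by a variant of the common index jump theorem of Long and Zhu \cite{LoZ}. Under the same hypotheses, Duan and Xie later found $\frac{n+5}{2}$ prime closed geodesics on $S^n$ for odd $n\ge3$ (as reported in \cite{LiQ}). H.~Liu and L.~Qi \cite{LiQ} extended this to space forms, and P.~Liu \cite{Liu} to Reeb flows. The argument of \cite{LiQ} is the shortest earlier route to Theorem 1.1 that we know. There, Rademacher's mean index identity \cite{Rad1} and the enhanced common index jump theorem of \cite{DLW} give three prime closed geodesics of even index. The fourth comes from the theorem for $i(c)\ge2$, whose proof compares two complementary index jumps.

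Our proof does without the mean index identity, the complementary jumps, the theorem for $i(c)\ge2$, and the normal forms of symplectic matrices. Its only statement about high iterates is Lemma 3.3: near suitable large degrees $2N$, the Morse-type numbers consist of those near degree $0$, their mirror image, and at most one further generator for each prime closed geodesic. We then ask whether the Morse inequality is an equality in some even degree $K\ge2$. If it is, the alternating sum over the interval $[2N-K,2N+K]$ shows that four further generators are needed. If it is not, there are three prime closed geodesics of even index and one of odd index.

What is new is this alternative, with the use of $K$ as the radius of a symmetric interval. The recurrence relation (\ref{rec}) behind Lemma 3.3 is known. It is part of the enhanced common index jump theorem \cite{DLW} and of the index recurrence theorem of Ginzburg and G\"urel \cite{GiG} (cf. also \cite{GGM}), which likewise rest on simultaneous approximation. In the form needed here it takes a few lines, and we prove it. The bound on $M_{2N}$ in our second case is the observation behind Lemma 4.2 of \cite{DuQ}. Our first case is closest to Theorem 1 of Abreu and Macarini \cite{AbM}, which in this setting assumes that some odd degree has no generator, and whose proof uses the mean index identity.

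Throughout, $\N$ and $\N_0$ are the sets of positive and of non-negative integers, and $\U$ is the unit circle in $\C$. For $x\in\R$ we write $[x]$ for the largest integer not exceeding $x$, and $\{x\}=x-[x]$. Homology has rational coefficients.

\section{Critical modules and the Morse inequalities}

Theorem 1.1 holds trivially if there are infinitely many prime closed geodesics. So we make the following assumption from now on.

\medskip

{\bf Assumption.} {\it The metric $F$ on $S^3$ is bumpy, its prime closed geodesics are $c_1,\ldots,c_q$, and $i(c_k)\ge1$ for $1\le k\le q$.}

\medskip

Let $\Lambda$ be the space of $H^1$-loops in $S^3$ with its $S^1$-action, $\Lambda^0$ the set of constant loops, and $E(\gamma)=\frac12\int_{S^1}F(\gamma,\dot\gamma)^2dt$ the energy. For a closed geodesic $c$, put $\Lambda(c)=\{\gamma\in\Lambda\mid E(\gamma)<E(c)\}$ and
$$\overline{C}_*(E,c)=H_*\big((\Lambda(c)\cup S^1\cdot c)/S^1,\Lambda(c)/S^1\big).$$
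The Morse-type numbers and the Betti numbers are
$$M_p=\sum_{k=1}^q\sum_{m\ge1}\dim\overline{C}_p(E,c_k^m),\qquad
b_p=\dim H_p(\Lambda/S^1,\Lambda^0/S^1),\qquad p\in\Z.$$
We quote three standard facts.

\medskip

{\bf Proposition 2.1.} (cf. Satz 6.11 of \cite{Rad2}) {\it The module $\overline{C}_p(E,c_k^m)$ is $\Q$ if $p=i(c_k^m)$ and $p\equiv i(c_k)\pmod 2$, and is zero otherwise. Hence}
\begin{equation}\label{count}
M_p=\sum_{k:\ i(c_k)\equiv p\ ({\rm mod}\ 2)}\#\{m\in\N\mid i(c_k^m)=p\}.
\end{equation}

{\bf Proposition 2.2.} (cf. \cite{Hin} or Remark 2.5 of \cite{Rad1}) {\it One has $b_2=1$, $b_p=2$ for even $p\ge4$, and $b_p=0$ for all other $p$.}

\medskip

{\bf Proposition 2.3.} (cf. Theorem I.4.3 of \cite{Cha}, Theorem 6.1 of \cite{Rad2}) {\it If all $M_p$ are finite, then}
$$r_p:=\sum_{j=0}^p(-1)^{p-j}(M_j-b_j)\ge0,\qquad\forall\ p\in\N_0.$$

The finiteness of the $M_p$ is checked after Lemma 3.2. With $r_{-1}=0$, the definition of $r_p$ gives
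\begin{equation}\label{morse}
M_p=b_p+r_p+r_{p-1},\qquad\forall\ p\in\N_0.
\end{equation}
For even integers $0\le u\le v$, the alternating sum of these identities telescopes to
\begin{equation}\label{window}
\sum_{p=u}^v(-1)^pM_p=\sum_{p=u}^vb_p+r_v+r_{u-1}.
\end{equation}

\section{Bott's formula and recurrence of the Morse-type numbers}

The only result we take from index iteration theory is Bott's formula.

\medskip

{\bf Proposition 3.1.} (\cite{Bot}; for Finsler metrics cf. \cite{Rad2}, \cite{Rad3}) {\it For every closed geodesic $c$ there is a function $I_c:\U\to\N_0$, locally constant away from the eigenvalues of $P_c$, such that $I_c(\bar z)=I_c(z)$ and}
$$i(c^m)=\sum_{z^m=1}I_c(z),\qquad\forall\ m\in\N.$$

{\bf Lemma 3.2.} {\it Let $c$ be one of $c_1,\ldots,c_q$. There are a real number $\alpha>0$, finitely many irrational numbers $\theta_j$ and integers $s_j$ such that the function
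\begin{equation}\label{f}
f(m)=m\alpha+\sum_js_j\big(1-2\{m\theta_j\}\big),\qquad m\in\Z\setminus\{0\},
\end{equation}
satisfies $f(\pm m)=\pm i(c^m)$ for all $m\in\N$.}

\medskip

{\bf Proof.} Since $F$ is bumpy, no eigenvalue of $P_c$ is a root of unity. So its eigenvalues on $\U$, if there are any, have the form $e^{\pm2\pi\sqrt{-1}\theta_j}$ with $\theta_j\in(0,\frac12)$ irrational. By Proposition 3.1, $t\mapsto I_c(e^{2\pi\sqrt{-1}t})$ is an even step function on $[-\frac12,\frac12]$ which can jump only at the points $\pm\theta_j$. Away from these points it therefore equals $a+\sum_{j:\,|t|<\theta_j}s_j$ for some integers $a$ and $s_j$. The interval $(-\theta_j,\theta_j)$ contains $2[m\theta_j]+1$ multiples of $\frac1m$. Thus for $m\in\N$,
$$i(c^m)=ma+\sum_js_j\big(2[m\theta_j]+1\big)=f(m),\qquad\mbox{where}\quad\alpha=a+2\sum_js_j\theta_j.$$
The number $\alpha$ is the integral of the step function. It is positive because $I_c\ge0$ everywhere and $I_c=i(c)\ge1$ near $z=1$. Finally $f$ is odd, because $\{-x\}=1-\{x\}$ for $x\notin\Z$. \hfill\hb

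\medskip

In particular $i(c_k^m)\to\infty$ as $m\to\infty$, so every $M_p$ is finite. Also $i(c_k^m)\ge I_{c_k}(1)=i(c_k)\ge1$, so
\begin{equation}\label{zero}
M_p=0,\qquad\forall\ p\le0.
\end{equation}
Let $q_e$ be the number of those $c_k$ whose Morse index is even.

\medskip

{\bf Lemma 3.3.} {\it For every $K\in\N_0$ there are arbitrarily large $N\in\N$ such that
\begin{equation}\label{mirror}
M_{2N+p}=M_p+M_{-p}+e_p,\qquad\forall\ |p|\le K,
\end{equation}
where the integers $e_p$ are non-negative and $\sum_{p\ {\rm even}}e_p\le q_e$.}

\medskip

{\bf Proof.} Let $f_k$, $\alpha_k$, $\theta_{k,j}$, $s_{k,j}$ be given by Lemma 3.2 for $c_k$. Choose $C$ with $|f_k(m)-m\alpha_k|\le C$ for all $k$ and all $m\ne0$. Then choose $L\in\N$ with $L\alpha_k\ge K+C+1$ for all $k$.

By Dirichlet's theorem on simultaneous approximation, there is a sequence of integers $N\to\infty$ along which the distances to $\Z$ of the finitely many numbers $2N/\alpha_k$ and $2N\theta_{k,j}/\alpha_k$ all tend to zero. Let $m_k$ be an integer nearest to $2N/\alpha_k$. Along this sequence,
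$$m_k\to\infty,\qquad m_k\alpha_k-2N\to0,\qquad\dist(m_k\theta_{k,j},\Z)\to0.$$
So we may assume that $m_k>L$ and $|m_k\alpha_k-2N|<1$ for all $k$.

For $1\le|m|\le L$, formula (\ref{f}) gives
\begin{multline*}
f_k(m_k+m)-2N-f_k(m)\\
=(m_k\alpha_k-2N)-2\sum_js_{k,j}\big(\{m\theta_{k,j}+m_k\theta_{k,j}\}-\{m\theta_{k,j}\}\big).
\end{multline*}
The left side is an integer. The right side tends to zero, because $x\mapsto\{x\}$ is $1$-periodic and is continuous at $m\theta_{k,j}\notin\Z$. Hence for all large $N$ in the sequence and all $k$,
\begin{equation}\label{rec}
i(c_k^{m_k+m})-2N=f_k(m),\qquad\forall\ 1\le|m|\le L.
\end{equation}
For $|m|>L$, each side of (\ref{rec}), whenever it is defined, has absolute value at least $|m|\alpha_k-C-1>K$.

Now let $|p|\le K$. By what we have shown, the iterates of $c_k$ of index $2N+p$, other than $c_k^{m_k}$, are exactly the $c_k^{m_k+m}$ with $m\ne0$ and $f_k(m)=p$. By Lemma 3.2 their number is
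$$\#\{m\in\N\mid i(c_k^m)=p\}+\#\{m\in\N\mid i(c_k^m)=-p\}.$$
The integers $2N+p$, $p$ and $-p$ have the same parity. Summing over the $k$ for which $i(c_k)$ has this parity and using (\ref{count}), we obtain (\ref{mirror}) with
$$e_p=\#\{k\mid i(c_k)\equiv p\ ({\rm mod}\ 2),\ \ i(c_k^{m_k})=2N+p\}.$$
The sum of the $e_p$ over even $p$ counts only those $k$ with $i(c_k)$ even, and each of them at most once. \hfill\hb

\section{Proof of Theorem 1.1}

We show that $q\ge4$ in each of two cases.

\medskip

{\bf Case 1.} {\it $r_K=0$ for some even $K\ge2$.}

By (\ref{window}) and Proposition 2.2,
$$\sum_{p=0}^K(-1)^pM_p=\sum_{p=0}^Kb_p=K-1.$$
Apply Lemma 3.3 to this $K$, with $2N-K\ge4$. The interval $[2N-K,2N+K]$ contains $K+1$ even degrees, each with Betti number $2$. So (\ref{window}) and (\ref{mirror}) give
$$2(K+1)\le\sum_{p=-K}^K(-1)^pM_{2N+p}\le2\sum_{p=0}^K(-1)^pM_p+q_e=2(K-1)+q_e.$$
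Hence $q\ge q_e\ge4$.

\medskip

{\bf Case 2.} {\it $r_K\ge1$ for every even $K\ge2$.}

Apply Lemma 3.3 with $K=0$ and $N\ge2$. By (\ref{zero}) and (\ref{morse}),
$$q_e\ge e_0=M_{2N}\ge b_{2N}+r_{2N}\ge3.$$
Moreover $M_3\ge r_2\ge1$ by (\ref{morse}), so some $c_k$ has odd Morse index by (\ref{count}). Hence $q\ge q_e+1\ge4$.

\medskip

This proves Theorem 1.1. \hfill\hb

\medskip

{\bf Remark 4.1.} The same proof gives the bound $\frac{n+5}{2}$ of Duan and Xie on $S^n$ for odd $n\ge3$. In Sections 2 and 3 only the Betti numbers change: $b_p=2$ if $p=j(n-1)$ with $j\ge2$, $b_p=1$ for the other even $p\ge n-1$, and $b_p=0$ otherwise (cf. \cite{Rad1}). Multiplying the sequence in the proof of Lemma 3.3 by $n-1$, we may take $N$ divisible by $n-1$. For even $K\ge n-1$ and large $N$ we then have
$$\sum_{p=-K}^Kb_{2N+p}=2\sum_{p=0}^Kb_p+n+1.$$
Choose an even $K\ge n-1$ for which $\rho=r_K$ is least. The computation of Case 1, with the remainders in (\ref{window}) kept, gives $q_e\ge n+1+r_{2N+K}-2r_K\ge n+1-\rho$. That of Case 2 gives $q_e\ge2+\rho$. If $\rho=0$, then $q\ge n+1\ge\frac{n+5}{2}$. If $\rho\ge1$, then $M_{K+1}\ge1$ gives a prime closed geodesic of odd index. Adding the two bounds on $q_e$ then yields $q\ge q_e+1\ge\frac{n+5}{2}$.

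\end{document}
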